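\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{problem}[lem]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbf Q}\def\C{\mathbf C}\def\P{\mathbf P}
\def\bL{\mathbf L}\def\bD{\mathbf D}\def\bq{\mathbf q}\def\bS{\mathbf S}
\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cI{\mathcal I}\def\cV{\mathcal V}\def\cK{\mathcal K}
\def\cJ{\mathcal J}\def\sF{\mathsf F}\def\sP{\mathsf P}\def\sT{\mathsf T}
\def\fS{\mathfrak S}\def\fm{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\rk}{rk}
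\DeclareMathOperator{\lcdef}{lcdef}\DeclareMathOperator{\add}{add}

\title{Local cohomology of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local cohomology modules of the successive secant varieties of a smooth projective variety $Y$ form a cofree module over a symmetric algebra on the primitive cohomology of $Y$. This holds for mixed Hodge modules, in all degrees and for all secant orders. We determine all weight graded pieces for the third secant variety in any dimension, and the local cohomological defect of every secant variety of an irregular surface. We also show that composition factors of a new kind appear in higher order. For the projective plane they carry the Hodge structures of all cusp forms of level one.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subseteq\P^N$ be a smooth connected complex projective variety of dimension $n$, embedded by the complete linear series of a line bundle $L$. Its $k$-th secant variety $\sigma_k$ is swept out by the spans of $k$ points of $Y$ and their limits. Normality and the Du Bois property of these varieties are studied in \cite{Ull,CS,ENP,CLPS}. Further information on their singularities is carried by the local cohomology modules
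\[\cH^s_{\sigma_k}:=\cH^s_{\sigma_k}(\cO_{\P^N}),\]
which underlie mixed Hodge modules. If $q$ is the codimension of $\sigma_k$, the largest $j$ with $\cH^{q+j}_{\sigma_k}\neq0$ is the \emph{local cohomological defect} $\lcdef(\sigma_k)$.

After work of Olano--Raychaudhury \cite{OR} and Brogan \cite{Bro}, Chen, Dirks, Olano and Raychaudhury determined the weight graded pieces of these modules for $k=2$ \cite[Thm.~4.1]{CDOR} and for $n=1$ \cite[Thm.~5.1]{CDOR}. In both cases the answer is expressed through the primitive cohomology of $Y$. In \cite[Sec.~6]{CDOR} they ask for an extension to $\sigma_3$ in any dimension and to higher secant varieties of surfaces. For surfaces they expect the defect not to depend on $k\geq2$.

Throughout, $n\geq2$, $k\geq2$, and $L$ is \emph{$(2k-1)$-very ample}: subschemes of length $2k$ impose independent conditions on its sections. This is the hypothesis of \cite{CDOR}. We write $\ell=c_1(L)$ and $P^i=H^i_{\rm prim}(Y,\Q)$.

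\medskip\noindent\textbf{Secant varieties of any order.}
Put $\sP=\bigoplus_{i=1}^nP^i[-i-1]$, and let $\Sym^a(\sP)^i$ be the part of degree $i$ of its graded symmetric power. Our main result extends the role of primitive cohomology to all $k$. It does not require the Hilbert scheme of $Y$ to be smooth. We set $\sigma_0=\emptyset$.

\begin{introthm}\label{A}
For $1\leq m\leq k$ and $1\leq i\leq n$ there are canonical morphisms of mixed Hodge modules
\[\cH^s_{\sigma_m}\longrightarrow (P^i)^\vee\otimes\cH^{s+i+1}_{\sigma_{m-1}},\]
which commute in the graded sense. Let $G_a\cH^s_{\sigma_m}$ be the common kernel of their $(a+1)$-fold composites, and put $\cN^s_m=G_0\cH^s_{\sigma_m}$. Then for all $s$ and $0\leq a<k$, the $a$-fold composites induce an isomorphism of mixed Hodge modules
\[\Gr^G_a\cH^s_{\sigma_k}\;\cong\;\bigoplus_i\big(\Sym^a(\sP)^i\big)^\vee\otimes\cN^{s+i}_{k-a}.\]
\end{introthm}

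\begin{rmk}
For $k=2$, the quotient $\Gr^G_1$ is the contribution of $H^\bullet_{\rm prim}(Y)$ to \cite[Thm.~4.1]{CDOR}. The modules $\cN_2^\bullet$ account for $\IC_{\sigma_2}$ and for the one extra primitive class of ${\rm Bl}_yY$. The formula for curves in \cite[Thm.~5.1]{CDOR} has the same shape, with $\IC_{\sigma_m}$ in place of $\cN_m^\bullet$.
\end{rmk}

\noindent\textbf{The third secant variety and the defect.}
For $k=3$ we obtain a complete answer. Put $\widetilde P^2=P^2\oplus\Q(-1)$, put $\widetilde P^i=P^i$ for the other $1\leq i\leq n$, and put $\widetilde P^i=0$ otherwise. Let $\Lambda^w$ be the part of degree $w$ of the graded exterior square of $\widetilde P^\bullet$. For example, $\Lambda^2=\Sym^2H^1(Y)$.

A general point of $\sigma_m$ lies in the span of a unique set of $m$ points of $Y$. Hence a representation $\rho$ of $\fS_m$ defines a pure Hodge module $\IC^H_{\sigma_m}(\rho)$.

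\begin{introthm}\label{B}
Let $L$ be $5$-very ample and let $q$ be the codimension of $\sigma_3$. For each $j\geq0$, the module $\Gr^W\cH^{q+j}_{\sigma_3}$ is the direct sum of the following:
\begin{enumerate}
\item $\IC^H_{\sigma_3}(-q)$, if $j=0$;
\item $\widetilde P^{\,n-j}\otimes\IC^H_{\sigma_2}(-q-j-1)$;
\item $\IC^H_{\sigma_2}({\rm sgn})(-q-n)$, if $j=n-2$;
\item $\big(\Lambda^{2n-j}\oplus\ell H^{2n-3-j}(Y)\big)\otimes\IC^H_Y(-q-j-2)$.
\end{enumerate}
Here $\ell H^i(Y)$ is regarded as a Hodge substructure of $H^{i+2}(Y)$.
\end{introthm}

\begin{introthm}\label{C}
The following hold.
\begin{enumerate}
\item $\lcdef(\sigma_3)$ equals $2n-2$ if $H^1(Y,\cO_Y)\neq0$, and $2n-3$ otherwise. For all $k\geq3$ we have $\lcdef(\sigma_k)\geq2n-3$.
\item If $H^1(Y,\cO_Y)\neq0$, then $\lcdef(\sigma_k)\geq(k-1)(n-1)$.
\item If $n=2$, or $k\leq5$, or $n=3$ and $k\leq11$, then $\lcdef(\sigma_k)\leq(k-1)(n-1)$.
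\end{enumerate}
In particular, $\lcdef(\sigma_k)=k-1$ for every irregular surface and every $k$.
\end{introthm}

Thus $\lcdef(\sigma_3)=\lcdef(\sigma_2)+1$ for every surface, contrary to the expectation recalled above.

\medskip\noindent\textbf{New composition factors.}
Call a simple Hodge module \emph{standard} if it has the form $A\otimes\IC^H_{\sigma_m}(\rho)$ for a Hodge structure $A$. One might hope that for all $k$ the composition factors are standard, with $A$ built from $H^\bullet(Y)$. Both parts of this hope are false.

To state this, let $\mathbf V$ be the variation $H^1$ on the moduli stack $j\colon\cM_{1,1}\hookrightarrow\overline{\cM}_{1,1}$ of elliptic curves. The Hodge structure
\[\bS_{r+2}=H^1(\overline{\cM}_{1,1},j_*\Sym^r\mathbf V)\]
has types $(r+1,0)$ and $(0,r+1)$. Its $(r+1,0)$ part is the space of cusp forms of weight $r+2$ and level one \cite{Zuc}. For $Y=\P^2$, let $\Theta\subset\P^N$ be the union of the second osculating spaces of $Y$. A general point of $\Theta$ determines a binary quadratic form up to scalar. Let $\varepsilon$ be the sign local system of its two roots.

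\begin{introthm}\label{D}
The following hold.
\begin{enumerate}
\item If $n\geq3$ and $L$ is $9$-very ample, then some $\cH^s_{\sigma_4}$ has a composition factor that is not standard.
\item Let $r\geq2$, $k=2r-1$, and $(Y,L)=(\P^2,\cO(d))$ with $d\geq2k-1$. Then a Tate twist of $\bS_{r+2}\otimes\IC^H_\Theta(\varepsilon)$ is a direct summand of $\bigoplus_s\Gr^W\cH^s_{\sigma_k}$.
\end{enumerate}
\end{introthm}

For instance, Ramanujan's cusp form occurs in the local cohomology of the nineteenth secant variety of a Veronese surface. We do not determine the modules $\cN_k^\bullet$ for $k\geq4$, nor the defect for regular surfaces in that range.

\medskip\noindent\textbf{Method.}
We work with the Fourier transform on the affine cone. Dobrovolska \cite{Dob} used it for intersection complexes on secant varieties of rational normal curves. The proof of Theorem~\ref{A} uses a Heisenberg relation, an idea familiar from Hilbert schemes (see for example \cite{Ren}). Here half of the operators are constructed only after Fourier transform, and only locally. The Koszul complexes in Section~\ref{sec4} adapt the description of configuration spaces in \cite{Knu,RW}, and our use of high tensor powers follows the method of moments \cite{Kat}. The sum over nested subschemes in Section~\ref{sec5} is of the kind studied in \cite{OS}.

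\medskip\noindent\textbf{Outline.}
Section~\ref{sec2} sets up the geometry and the Fourier transform. Theorem~\ref{A} is proved in Section~\ref{sec3}, Theorems~\ref{B} and~\ref{C} in Section~\ref{sec4}, and Theorem~\ref{D} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Mixed Hodge modules}
We use the formalism of \cite{Sai}. The symbol $\cH^i$ applied to a complex denotes perverse cohomology. The composition factors of a complex are those of its $\cH^i$. We have
\begin{equation}\label{dual}
\cH^s_{\sigma_k}\cong\bD\big(\cH^{N-s}\Q^H_{\sigma_k}\big)(-N).
\end{equation}
The ordinary $t$-structure also lifts to mixed Hodge modules \cite[4.6]{Sai}. A bounded complex in its heart defines a filtered object of the derived category, and morphisms of complexes induce filtered morphisms \cite[3.1]{BBD}. The complexes of sheaves in Section~\ref{sec4} are understood in this way.

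\subsection{Geometry of secant varieties}
Let $V=H^0(Y,L)$. For a finite subscheme $\xi\subset Y$ put $\langle\xi\rangle=H^0(L|_\xi)^\vee$. A \emph{distribution} is an element $\varphi$ of the union of these spaces. It is the sum of its components $\varphi_y$ at the points $y\in Y$. There is a smallest $\xi_\varphi$ with $\varphi\in\langle\xi_\varphi\rangle$. It is Gorenstein, and its length is the \emph{length} of $\varphi$. Our hypothesis on $L$ says that
\begin{equation}\label{inj}
\text{a non-zero distribution of length at most $2k$ has non-zero image in $V^\vee$.}
\end{equation}
We may therefore regard distributions of length at most $k$ as points of $V^\vee$.

The \emph{rank} $\rk\varphi$ is the least length of a smoothable $\xi$ with $\varphi\in\langle\xi\rangle$. Smoothability does not depend on the embedding and can be checked on connected components (see \cite{BB}). Hence $\rk\varphi=\sum_y\rk\varphi_y$. We put $[\varphi]=\sum_y(\rk\varphi_y)\,y$.

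For $m\leq k$, let $B_m$ be the vector bundle with fibers $\langle\xi\rangle$ over the smoothable component of ${\rm Hilb}^m(Y)$. It maps properly onto the affine cone $S_m\subset V^\vee$ over $\sigma_m$, which has dimension $m(n+1)$. Let $X_m$ be its image in $Y^{(m)}\times V^\vee$. A smoothable scheme can be enlarged at any point $y$ by letting a further point tend to $y$. Therefore
\[S_m=\{\varphi:\rk\varphi\leq m\},\qquad X_m=\{(z,\varphi):z\geq[\varphi]\}.\]
The projection $p\colon X_m\to S_m$ is proper, and is a homeomorphism over $U_m=S_m\setminus S_{m-1}$. We identify $U_m$ with its preimage. Note that $X_1$ is the total space $\bL$ of $L^{-1}$. Since $S_a+S_b\subseteq S_{a+b}$, rank is subadditive in the range $a+b\leq k$.

For $Y'\subseteq Y$ locally closed, $X_m(Y')$ and $U_m(Y')$ denote the parts lying over $Y'^{(m)}$.

\begin{lem}\label{transl}
The set of distributions supported at $y$ and of rank at most $a$ is stable under translation by $\langle y\rangle$ if $a\geq1$, and by $J_y=(L/\fm_y^2L)^\vee$ if $a\geq2$.
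\end{lem}
\begin{proof}
The first claim is clear, and elements of $J_y$ have rank at most $2$. Let $\varphi\notin J_y$. Trivialize $L$ and choose formal coordinates $x_i$ at $y$. Let $c\geq2$ be maximal with $\varphi(\fm_y^c)\neq0$, and pick $h\in\fm_y^c$ with $\varphi(h)=1$. The automorphism $x_i\mapsto x_i+c_ih$ carries $\varphi$ to $\varphi+\sum c_i\partial_i|_y$, and it preserves rank.
\end{proof}

\subsection{The Fourier transform}
All our complexes on $V^\vee$ have $\C^*$-equivariant composition factors. Their Fourier--Sato transform $\sF(K)$ is a complex on $V$ with stalks
\[\sF(K)_f=R\Gamma_c\big(\{\varphi:{\rm Re}\,\varphi(f)\leq0\},K\big).\]
The functor $\sF$ is an equivalence on conic constructible complexes, and $\sF[\dim V]$ preserves perversity. It identifies singular supports in $V^\vee\times V$, and
\[\sF\big(\add_!(K\boxtimes K')\big)=\sF(K)\otimes\sF(K').\]
See \cite[\S3.7, Thm.~5.5.5, Prop.~10.3.18]{KS}.

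Let $g\colon V^\vee\times V\to\C\times V$ be the map $(\varphi,f)\mapsto(\varphi(f),f)$. Then $\sF(K)$ is the complex of unipotent vanishing cycles of $g_!{\rm pr}^*K$ along $0\times V$. This lifts $\sF$ to mixed Hodge modules (compare \cite{Bry,Dir}).

For an equivariant map $h\colon Z\to V^\vee$ we write $\sF[Z]=\sF(h_!\Q_Z^H)$. We denote the divisor of $f\in V$ by $D$. A closed half-plane has no cohomology with compact support. So a locally closed cone in $V^\vee$ contributes nothing to the stalk at $f$ if it is stable under translation by a line on which $f\neq0$. This has two consequences.

First, let $E\to B$ be a vector bundle of rank $e$, with $h$ linear on fibers. Only the fibers on which $f$ vanishes contribute, and on them $\varphi(f)$ is identically zero. Hence, as mixed Hodge modules,
\begin{equation}\label{vb}
\sF[E]={\rm pr}_{V!}\Q^H_{E^\perp}(-e)[-2e],\qquad E^\perp=\{(b,f):f|_{h(E_b)}=0\}.
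\end{equation}
Second, for $y_0\in Y$ the complement of $U_k(Y\setminus y_0)$ in $S_k$ is stable under translation by $\langle y_0\rangle$. Hence
\begin{equation}\label{base}
\sF[S_k]\cong\sF[U_k(Y\setminus y_0)]\quad\text{on }\{f(y_0)\neq0\}.
\end{equation}

The next lemma shows that every composition factor is detected at a mildly singular divisor.

\begin{lem}\label{detect}
Let $M$ be a non-zero conic perverse sheaf supported in $S_{k-1}$. Then the support of $\sF(M)$ contains a point $f\neq0$ such that:
\begin{enumerate}
\item $D$ has finitely many singular points;
\item every $\gamma\in H^j(Y)$ with $j\geq n$ and $\ell\gamma=0$ restricts to zero on $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the tangent space to a component of the support of $M$ at a general point $\varphi$. The conormal space $T^\perp\subseteq V$ at $\varphi$ lies in the singular support of $M$. So $T^\perp$ lies in the support of $\sF(M)$.

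By generic smoothness there is a point $(\xi,\varphi)\in B_{k-1}$ to which all vectors of $T$ lift. A first order deformation of $\xi$ has length $2k-2$. So each vector of $T$ is the image of a distribution of length at most $2k-2$ whose support lies in that of $\xi$. By \eqref{inj}, we have $T\cap\langle y\cup y'\rangle=0$ for distinct $y,y'\notin\xi$. Thus the linear series $T^\perp$ defines an injective morphism on $Y\setminus\xi$.

Take $f\in T^\perp$ general. Bertini's theorem gives (1). By the Lefschetz theorem for quasi-finite maps from smooth varieties \cite[Part~II, \S1.2]{GM}, the map $H_i(D\setminus\xi)\to H_i(Y\setminus\xi)$ is bijective for $i\leq n-2$. By Poincar\'e duality, the Gysin map
\[H^j(D)=H^j_c(D\setminus\xi)\longrightarrow H_c^{j+2}(Y\setminus\xi)=H^{j+2}(Y)\]
is bijective for $j\geq n$. It sends $\gamma|_D$ to $\ell\gamma$, which gives (2).
\end{proof}

\section{General Results}\label{sec3}

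For $0\leq m\leq k$, let $\cU_m$ be the extension by zero of $\Q^H_{U_m}$ to $V^\vee$. The filtration $S_\bullet$ gives connecting morphisms $\delta\colon\cU_{m-1}\to\cU_m[1]$ with $\delta^2=0$. All commutators below are graded.

\subsection{Adding a point}
The subset $p^{-1}(U_{m-1})\subset X_m$ is homeomorphic to $Y\times U_{m-1}$. Its connecting morphism is a morphism of complexes of mixed Hodge modules
\[b\colon R\Gamma(Y)\otimes\cU_{m-1}\to\cU_m[1].\]
A class $\alpha\in H^i(Y)$ thus gives $b_\alpha\colon\cU_{m-1}\to\cU_m[i+1]$ on underlying complexes, and $b_1=\delta$. Let $\alpha^{(m)}\in H^i(Y^{(m)})$ be the class that pulls back to $\sum{\rm pr}_j^*\alpha$ on $Y^m$. Cup product with it defines $\hat\alpha\colon\cU_m\to\cU_m[i]$.

\begin{lem}\label{comm}
We have $b_\alpha=\pm[\hat\alpha,\delta]$ and $[b_\alpha,b_\beta]=0$.
\end{lem}
\begin{proof}
The class $\alpha^{(m)}$ is defined on all of $X_m$. It restricts to $\alpha\otimes1+1\otimes\alpha^{(m-1)}$ on $Y\times U_{m-1}$. Therefore
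\[[\hat\alpha,b_\beta]=\pm b_{\alpha\beta}.\]
Taking $\beta=1$ gives the first claim. Since $\delta^2=0$, it follows that $[\delta,b_\gamma]=0$ for all $\gamma$. Applying $[\delta,-]$ to the displayed identity gives the second claim.
\end{proof}

Put $A_m=\sF(\bD\cU_m)$, regarded as a constructible complex. Thus $A_0=\Q_V$. Let $\partial_\alpha=\sF\bD(b_\alpha)\colon A_m\to A_{m-1}[i+1]$.

\begin{lem}\label{der}
There are products $A_a\otimes A_c\to A_{a+c}$ for $a+c\leq k$, with unit $A_0$, for which each $\partial_\alpha$ is a derivation.
\end{lem}
\begin{proof}
Let $m=a+c$. Filter $S_a\times S_c$ by the closed sets $T_j=\{(\varphi,\psi):\rk\varphi+\rk\psi\leq j\}$. Addition maps $T_j$ to $S_j$. So pullback gives
\[\mu\colon\cU_m\to R\add_*(\cU_a\boxtimes\cU_c).\]
The product is $\sF\bD(\mu)$. We have $T_{m-1}\setminus T_{m-2}=(U_{a-1}\times U_c)\sqcup(U_a\times U_{c-1})$. Naturality of connecting morphisms gives $\mu\delta=(\delta\boxtimes1+1\boxtimes\delta)\mu$.

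The morphism $\mu$ factors through the extension by zero from the open set $\add^{-1}(U_m)\subseteq U_a\times U_c$. On that set $[\varphi+\psi]=[\varphi]+[\psi]$, because rank is subadditive at each point of $Y$. Hence $\mu\hat\alpha=(\hat\alpha\boxtimes1+1\boxtimes\hat\alpha)\mu$. Thus $\delta$ and $\hat\alpha$ induce derivations, and so does their commutator.
\end{proof}

\subsection{Removing a point}
Fix a homogeneous basis $\{\alpha\}$ of $\bigoplus_{i=0}^nP^i$ containing $1$.

\begin{lem}\label{heis}
Let $f$ be as in Lemma~\ref{detect}. On a small ball $\Omega$ around $f$ there are morphisms $x_\alpha\colon A_{m-1}[\deg\alpha+1]\to A_m$ such that, on $A_m$ with $m<k$, the commutator $[\partial_\beta,x_\alpha]$ is the identity if $\alpha=\beta$ and zero otherwise.
\end{lem}
\begin{proof}
Apply $\sF\bD$ to the triangle
\[\cU_1\to p_*\Q_{\bL}\to R\Gamma(Y)\otimes\cU_0\xrightarrow{\,b\,}\cU_1[1]\]
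and take stalks at $f$. By \eqref{vb} and Poincar\'e duality we get an exact sequence
\[H^{-i-1}\big((A_1)_f\big)\to H^{2n-i}(Y)\to H^{2n-i}(D).\]
The second map is restriction, up to sign. If $x$ maps to $\gamma$ under the first, then $\partial_\beta x=\pm\int_Y\beta\gamma$.

By Lemma~\ref{detect}(2), the image of the first map contains $\ell^{n-i}P^i$. This space pairs perfectly with $P^i$. So there are germs $x_\alpha$ with $\partial_\beta x_\alpha$ equal to $1$ for $\alpha=\beta$ and $0$ otherwise. Represent them on $\Omega$ and let them act by multiplication. Lemma~\ref{der} gives the relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\cM_m=\bigoplus_i\cH^i\cU_m$, and let
\[R=\Sym\Big(\bigoplus_{i=0}^nP^i[-i-1]\Big)=\Q[\delta]/(\delta^2)\otimes\Sym(\sP),\]
with $a$-th symmetric power $R_a$. By Lemma~\ref{comm}, $b$ induces morphisms of mixed Hodge modules $R_a\otimes\cM_{m-a}\to\cM_m$. Their images form a decreasing filtration $G^a\cM_m$, and we get surjections
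\begin{equation}\label{free}
R_a\otimes\Gr_G^0\cM_{m-a}\longrightarrow\Gr^a_G\cM_m\qquad(m\leq k).
\end{equation}
We claim that their kernels $K_{a,m}$ vanish. This is clear for $a=0$. For $a\geq1$ they are supported in $S_{k-1}$. Suppose one of them is non-zero. Choose $f$ for its dual by Lemma~\ref{detect}, and $\Omega$ by Lemma~\ref{heis}. The functor
\[\Psi=\sF\bD(-)[\dim V]|_\Omega\]
is exact with values in ${\rm Perv}(\Omega)^{\rm op}$, and it does not kill that kernel.

By Lemma~\ref{heis}, $x_\alpha$ maps $\Psi(G^a\cM_m)$ into $\Psi(G^{a-1}\cM_{m-1})$. Under \eqref{free}, the induced map on graded pieces is covered by $\pm\frac{\partial}{\partial\alpha}\otimes1$. So all partial derivatives on $R$ map $\Psi(K_{a,m})$ into $\Psi(K_{a-1,m-1})$. Euler's identity and induction on $a$ give $\Psi(K_{a,m})=0$ for all $a$ and $m$. This contradiction proves the claim.

It follows that, for $m\leq k$, the complex $0\to\cM_0\to\dots\to\cM_m$ with differential $\delta$ is exact except at its last term after taking $\Gr_G$. So it is itself exact except at its last term, and $\delta$ is strict of degree one for $G$. This complex is the first page of the spectral sequence of the filtration $S_\bullet$. We conclude that $\cH^\bullet\Q^H_{S_m}=\cM_m/\delta\cM_{m-1}$, and that for the induced filtration
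\[\Gr^a_G\cH^\bullet\Q^H_{S_m}\cong\Sym^a(\sP)\otimes\Gr^0_G\cH^\bullet\Q^H_{S_{m-a}}.\]
Pullback along $V^\vee\setminus0\to\P^N$ is, up to shift, exact and fully faithful on mixed Hodge modules. So the operators and these isomorphisms descend to $\P^N$. Dualizing by \eqref{dual} gives the theorem.
\end{proof}

\section{The Third Secant Variety and the Local Cohomological Defect}\label{sec4}

\subsection{The transform at a smooth divisor}
A formal variable $t$ will record the secant order.

\begin{prop}\label{ss}
Let $Y'\subseteq Y$ be locally closed. Work over an open set of sections $f$ for which $D$ has no singular point on $Y'$, and put $D'=D\cap Y'$. The ordinary cohomology of $\bigoplus_{m\leq k}\sF[U_m(Y')]\,t^m$ is the limit of a spectral sequence, compatible with Hodge structures, whose first page in orders at most $k$ is
\[\Sym\Big(H^\bullet_c(D')(-1)[-2]\,t\;\oplus\;H^\bullet_c(Y')[-1]\,t\;\oplus\;H^\bullet_c(D')(-2)[-5]\,t^2\Big).\]
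The column index is the number of factors from the last two summands. Suppose $D$ is smooth and $Y'=Y\setminus y_0$ with $y_0\notin D$. Then, up to non-zero constants, $d_1$ is the coderivation given by the Gysin map of $D\subset Y'$ and the cup product of $D$.
\end{prop}
\begin{proof}
All spaces are taken over $Y'$. Adding points to the cycle gives finite maps $Y'^a\times X_{m-a}\to X_m$. Let $\cK^a$ be the $\fS_a$-alternating part of the direct image of the constant sheaf. Alternating sums of pullbacks make $\cK^\bullet$ a complex. Its stalk at $(z,\varphi)$ is the augmented cochain complex of the simplex on the support of $z-[\varphi]$. So $\cK^\bullet$ resolves the extension by zero of $\Q_{U_m}$.

Let $X^\circ_c\subseteq X_c$ be the open set over reduced cycles. Extension by zero from $Y'^a\times X^\circ_{m-a}$ defines a subcomplex $\cK_\circ^\bullet$. By Lemma~\ref{transl}, the fiber of $X_c$ over a non-reduced cycle is stable under some $J_y$, and $f$ is non-zero on $J_y$. So $\cK^\bullet_\circ$ and $\cK^\bullet$ have the same transform.

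The space $X_c^\circ$ is also open in the symmetric product $\bL^{(c)}$. Using the zero section $Y'\subset\bL$, the same construction gives a complex on $\bL^{(m)}$. Its direct image with compact supports on $X_m$ is $\cK_\circ^\bullet$, term by term, and we denote it by the same symbol.

Let $\bL_2=(\bL\times_{Y'}\bL)/\fS_2\subset\bL^{(2)}$. Let $\cK^{a,b}$ be the part alternating under both $\fS_a$ and $\fS_b$ of the direct image of the constant sheaf under
\[Y'^a\times\bL_2^{\,b}\times\bL^{(m-a-2b)}\longrightarrow\bL^{(m)}.\]
This is a double complex with an augmentation $\cK^a_\circ\to\cK^{a,\bullet}$. We claim that the augmentation becomes an isomorphism after applying $\sF$. The factor $Y'^a$ plays no role, so let $a=0$. We check the claim over each cycle $z=\sum m_iy_i$.

The fiber of $\bL_2^{\,b}\times\bL^{(m-2b)}$ over $z$ is a disjoint union of quotients of the vector space $E_z=\bigoplus\bL_{y_i}^{m_i}$ by finite groups preserving $f$. The compactly supported cohomology of $E_z\cap\{{\rm Re}f\leq0\}$ is zero or is spanned by the orientation class, so these groups act trivially on it. We thus obtain this cohomology tensored with the augmented cochain complex of the simplex on $\{i:m_i\geq2\}$. That complex is acyclic unless $z$ is reduced, which proves the claim.

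Now filter by $a+b$. Each term comes from a finite quotient of a vector bundle, so \eqref{vb} gives the first page. The differential $d_1$ is built from restriction to $Y'\subset\bL$ and to $\bL_2\subset\bL^{(2)}$. The second is restriction to the diagonal of $D\times D$. The first is induced by a morphism $\Q_D[-2]\to\Q_Y$ whose class in $H^2(Y)$ is the Euler class $-\ell$ of $\bL$. Since $H^2_D(Y)=\Q$, it is minus the Gysin morphism.
\end{proof}

Let $\cV\subseteq H^{n-1}(D)$ be the vanishing cohomology of the smooth divisors. Put
\[u=\cV(-1)[-n-1],\qquad\kappa=\Q(-n-1)[-2n-2],\qquad\cI_m(\rho)=\IC^H_{S_m}(\rho)[-m(n+1)].\]
We omit $\rho$ when it is trivial. On $V^\vee$ we also count modules supported at $S_0=\{0\}$ as standard. Let $\Pi_{m,c}$ be the permutation representation of $\fS_m\times\fS_{m-2c}$ on the set of pairs consisting of an injection $\{1,\dots,m-2c\}\to\{1,\dots,m\}$ and a perfect matching of the complement of its image.

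\begin{prop}\label{conv}
Let $m<k$. For every irreducible $\rho$, the support of $\sF(\cI_m(\rho))$ is $V$. On a dense open subset of $V$ there is an $\fS_m$-equivariant isomorphism
\[u^{\otimes m}\cong\bigoplus_c\kappa^{\otimes c}\otimes\sF\big(\cI_{m-2c}(\Pi_{m,c})\big).\]
\end{prop}
\begin{proof}
Let $I=\IC^H_{S_1}$ and $K_m=\add_!I^{\boxtimes m}$ for $m\leq k$. The complex $p_*\Q^H_{\bL}$ is the sum of $\cI_1$ and a complex supported at $0$. By \eqref{vb}, $\sF(\cI_1)$ is therefore generically the non-constant part of $H^\bullet(D)(-1)[-2]$, which is $u$. Using $\bL^m$ in the same way, $\sF(K_m)$ is generically $u^{\otimes m}[m(n+1)]$.

We first bound the stalks of $K_m$. They vanish unless $\xi_\varphi$ is reduced, say of length $m'$. Such $\varphi$ form a set of dimension $m'(n+1)$. By \eqref{inj}, the fiber of addition consists of the tuples whose sum is $\varphi$ as a distribution. Stratify it by recording the zero entries and grouping the other entries into blocks according to their point of $Y$. The top degree contributed by a stratum is at most the sum of the following numbers:
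\begin{itemize}
\item $2(b-1)-b(n+1)=-(n+1)-(b-1)(n-1)$ for a block of size $b\geq1$ at a point of $\xi_\varphi$;
\item $2(n+b-1)-b(n+1)=-(b-2)(n-1)$ for any other block, which has size $b\geq2$;
\item $-1$ for a zero entry.
\end{itemize}
So the stalk lies in degrees at most $-m'(n+1)$, and $K_m\in{}^pD^{\leq0}$.

The strata attaining the bound are open in the fiber. They are indexed by the basis of $\Pi_{m,c}$, where $m'=m-2c$. The other strata in their closures contribute at least two degrees lower. Hence the stalk in degree $-m'(n+1)$ is $\Pi_{m,c}(-c(n+1))$, and it is zero if $m-m'$ is odd.

A morphism from $K_m$ to a simple perverse sheaf with support $Z$ is determined by its effect on stalks of degree $-\dim Z$ at general points of $Z$. Conversely, the stalks just found give generically defined surjections from $\cH^0K_m$ to the modules $\IC^H_{S_{m-2c}}(\Pi_{m,c})(-c(n+1))$. These extend to $V^\vee$. Indeed, $\cH^0K_m$ has weights at most $m(n+1)$, and for a pure module of that weight on an open set, $j_{!*}$ is the part of $\cH^0j_*$ of weight at most $m(n+1)$. Thus the sum of these modules is the maximal semisimple quotient of the perverse sheaf $\cH^0K_m$.

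Consider a stratum of $V$ of codimension $c'>0$, and let $e$ be the top degree of the stalks of $\sF(I)$ along it. Since $\sF(K_k)=\sF(I)^{\otimes k}$ and $K_k\in{}^pD^{\leq0}$, we have $ke\leq c'$. For $m<k$ this gives $me<c'$. So the transform of $\cH^0K_m$ has no quotient with support smaller than $V$. Its maximal semisimple quotient is then the intermediate extension of its generic part, which is semisimple. Comparing the two descriptions proves both assertions.
\end{proof}

Put
\[e=\Q(-1)[-3],\qquad\sT=\bigoplus_{i=0}^{2n-3}\ell H^i(Y)(-1)[-i-5].\]
Let $\Sym^j_0u$ be the kernel of the contraction $\Sym^ju\to\kappa\otimes\Sym^{j-2}u$ with the intersection form.

\begin{cor}\label{gen}
On a dense open subset of $V$, the weight graded cohomology of $\sF[S_k]$ is the coefficient of $t^k$ in
\[\Sym\big(\sP\,t\oplus\sT\,t^2\oplus(u\otimes e)\,t^2\big)\otimes\bigoplus_j\Sym^j_0u\;t^j.\]
Moreover, $\Sym^m_0u\cong\sF(\cI_m)$ generically for $m<k$.
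\end{cor}
\begin{proof}
Taking invariants in Proposition~\ref{conv} gives $\Sym^mu\cong\sF(\cI_m)\oplus(\kappa\otimes\Sym^{m-2}u)$ for $m<k$, with non-zero first summand. Hence $\cV\neq0$. If $n$ is even, it also shows $\dim\bigwedge^{k-1}\cV>\dim\bigwedge^{k-3}\cV$, so that $\dim\cV\geq2(k-1)$. For either parity, multiplication by the intersection form $\omega\in\Sym^2u^\vee$ is therefore injective on $\Sym^ju^\vee$ for $j\leq k-2$. The last assertion follows.

Now use \eqref{base} and Proposition~\ref{ss} with $Y'=Y\setminus y_0$. The term $E_1^{a,i}$ is pure of weight $i$, so the spectral sequence degenerates at $E_2$. By the Lefschetz theorems, the Gysin map has kernel $\cV$, image $\ell H^\bullet(Y)$ and cokernel $\bigoplus_{i\geq1}P^i$.

The dual of $(E_1,d_1)$ is a free graded commutative algebra with a differential. Choose a complement to $\ker d_1$ among the generators dual to $H_c^\bullet(Y')$, and divide by the ideal generated by this complement and its image. This is a quasi-isomorphism, as one sees by filtering by the degree in the generators of order two.

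The quotient is free on the duals of $\sP$ and $u$ in order one, and of $\sT$, $u\otimes e$ and the top class of $D$ in order two. The last generator is odd and maps to a non-zero multiple of $\omega$. The others are closed, because cup product maps $\cV\otimes\cV$ to $H^{2n-2}(D)$. The injectivity of $\omega$ gives the result.
\end{proof}

\subsection{The third secant variety}

\begin{lem}\label{std}
For $m\leq3$, all composition factors of $\Q^H_{S_m}$ are standard.
\end{lem}
\begin{proof}
We treat $m=3$; the other cases are contained in the argument. The varieties $B_2$ and $B_3$ are smooth. So is the double cover $\widetilde B_2\to B_2$ given by a point of $\xi$. By the decomposition theorem, $\cI_2$, $\cI_3$ and $\cI_2({\rm sgn})$ are summands of the direct images of their constant sheaves.

The map $B_3\to S_3$ is bijective over $U_3$. Its fiber over $\varphi\in U_2$ is the set of $\xi\supset\xi_\varphi$. So the preimage of $U_2$ is homeomorphic to the blow-up of $Y\times U_2$ along the universal subscheme, which is smooth. By the blow-up formula, $\cI_3|_{U_2}$ is a sum of shifts of $\cI_2$ and $\cI_2({\rm sgn})$. Consider the cone of $\Q_{S_3}\to\cI_3$. It follows that away from $S_1$, the complex $\Q_{S_3}$ is an iterated extension of shifts of $\cI_3$, $\cI_2$ and $\cI_2({\rm sgn})$.

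It remains to see that the restrictions of these three complexes to $U_1$ are iterated extensions of shifted constant sheaves. Their extensions by zero from the complement of $S_1$ then have standard factors, and so does $\Q_{S_3}$.

The fibers of $B_2$, $\widetilde B_2$ and $B_3$ over a point of $\langle y\rangle\setminus0$ parametrize schemes containing $y$, possibly with a marked point. Stratify them by multiplicities. After ordering the support, each stratum is a bundle of products of punctual Hilbert schemes over a configuration space of $Y\setminus y$. Its structure group is a connected group of coordinate changes, so the fiber cohomology is constant. Finally, the compactly supported cohomology of these configuration spaces is an iterated extension of constant sheaves in $y$, by inclusion and exclusion over the diagonals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{conv}, the transforms of $\cI_1$, $\cI_2$ and $\cI_2({\rm sgn})$ are generically non-zero. Since $\sF$ is an equivalence, they are generically distinct, non-constant, absolutely irreducible local systems, and no other simple perverse sheaf gives rise to them. So their multiplicity Hodge structures can be read off from Corollary~\ref{gen}. Apart from constant terms, the coefficient of $t^3$ is
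\[\Sym^3_0u\;\oplus\;(\sP\otimes\Sym^2_0u)\;\oplus\;(e\otimes u^{\otimes2})\;\oplus\;\big(\Sym^2\sP\oplus(\sP\otimes e)\oplus\sT\big)\otimes u.\]
The first term has degree and weight $3n+3$. It contributes to none of the three multiplicities, because $\Gr^W_{3n+3}\cH^{3n+3}\Q^H_{S_3}=\IC^H_{S_3}$. We also have $u^{\otimes2}=\kappa\oplus\sF(\cI_2)\oplus\sF(\cI_2({\rm sgn}))$. By Lemma~\ref{std}, away from the origin $\bigoplus_i\Gr^W\cH^i\Q^H_{S_3}[-i]$ is therefore
\[\cI_3\;\oplus\;(\sP\oplus e)\otimes\cI_2\;\oplus\;e\otimes\cI_2({\rm sgn})\;\oplus\;\big(\Sym^2(\sP\oplus e)\oplus\sT\big)\otimes\cI_1.\]
Here $\sP\oplus e=\bigoplus\widetilde P^i[-i-1]$, and its symmetric square is $\bigoplus\Lambda^w[-w-2]$. Descend to $\P^N$ and apply \eqref{dual}, using $A^\vee\cong A(w)$ for $A$ pure of weight $w$.
\end{proof}

\subsection{Local cohomological defect}

\begin{proof}[Proof of Theorem~\ref{C}]
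(1) The value for $k=3$ follows from Theorem~\ref{B}. For $k\geq3$, Corollary~\ref{gen} contains the term $\Q(-2)[-5]\otimes\sF(\cI_{k-2})$. So $\IC_{\sigma_{k-2}}$ occurs in $\cH^{q+2n-3}_{\sigma_k}$.

(2) Apply Theorem~\ref{A} with $a=k-1$. We have $\Sym^{k-1}(\sP)^{2k-2}=\Sym^{k-1}H^1(Y)\neq0$ and $\cN_1^{N-n}\neq0$. So $\cH^s_{\sigma_k}\neq0$ for $s=N-n-2(k-1)=q+(k-1)(n-1)$.

(3) In the stated range the following hold for $a\leq k$.
\begin{itemize}
\item The Gorenstein locus of ${\rm Hilb}^a(Y)$ is smooth and irreducible (\cite{CJN}, see also the introduction of \cite{CLPS}).
\item The punctual Hilbert scheme of length $a$ has dimension $(n-1)(a-1)$ (\cite{Bri} and \cite[Thms.~1.2 and 1.3]{JK}).
\end{itemize}
Hence rank equals length. The preimage of $U_a$ in $B_a$ is smooth and maps bijectively to $U_a$. It is the locus where $\cO_\xi\to\langle\xi\rangle$, $g\mapsto g\varphi$, has non-zero determinant, so its inclusion in $B_a$ is affine. The extension by zero of its constant sheaf therefore lies in perverse degree $a(n+1)$.

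The fibers of $B_a\to X_a$ have dimension at most $(n-1)(a-1)$. So for $a\geq1$ the extension by zero of $\Q_{U_a}$ to $X_a$ lies in ${}^pD^{\geq2a+n-1}$. If $H\subset Y$ is an ample divisor, then $X_a(Y\setminus H)$ is affine. By Artin vanishing, the extension by zero of $\Q_{U_a(Y\setminus H)}$ to $V^\vee$ also lies in ${}^pD^{\geq2a+n-1}$.

Let $M$ be a composition factor of $\cH^i\Q_{S_k}$ with $i<2k+n-1$. It is supported in $S_{k-1}$, since $U_k$ is a manifold. Choose $f$ by Lemma~\ref{detect}. Choose a smooth very ample $H$ that avoids the singular points of $D$ and meets $D$ transversally, and a point $y_0\in H\setminus D$. By \eqref{base}, near $f$ the complex $\sF[S_k]$ is an iterated extension of the complexes
\[\sF[U_a(Y\setminus H)]\otimes\sF[U_{k-a}(H\setminus y_0)],\qquad0\leq a\leq k.\]
Since $H^0_c(H\setminus y_0)=0$, Proposition~\ref{ss} shows that the second factor has locally constant cohomology in degrees at least $2(k-a)$. So only $a=0$ can contribute to $\sF(M)$, which is therefore locally constant near $f$.

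Thus $\sF(M)$ has support $V$ and occurs in degree $i$ in Corollary~\ref{gen}. There, every term involving $u$ has degree at least $n+1+2(k-1)>i$. So $\sF(M)$ is constant and $M$ is supported at the origin. This gives
\[\lcdef(\sigma_k)\leq k(n+1)-(2k+n-1)=(k-1)(n-1).\qedhere\]
\end{proof}

\section{Composition Factors That Are Not Standard}\label{sec5}

We now work in Grothendieck groups of mixed Hodge modules. Put $\bq=[\Q(-1)]$ and $Z_X(t)=\sum_m[R\Gamma_c(X^{(m)})]\,t^m$.

By homogeneity, the class of $\sF[Z]$ is that of the family $\{\varphi(f)=0\}$ over $V$ minus that of the family $\{\varphi(f)=1\}$. This expression commutes with restriction to subvarieties of $V$. It is multiplicative in $Z$, as one sees by sorting the points of a product according to the vanishing of the two summands of $\varphi(f)$. So we may use stratifications that vary with $f$.

Consider a locus on which $D$ is smooth, or has exactly one singular point $y$. Put $Y'=Y\setminus{\rm Sing}\,D$ and $D'=D\cap Y'$. The proof of Proposition~\ref{ss} gives, up to order $k$,
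\begin{equation}\label{euler}
\sum_m\big[\sF[U_m]\big]t^m=\lambda(t)\,\frac{Z_{D'}(\bq t)}{Z_{Y'}(t)\,Z_{D'}(\bq^2t^2)},
\end{equation}
where $\lambda(t)=1$ if $D$ is smooth and $\lambda(t)=\sum_a\big[\sF[U_a(y)]\big]t^a$ otherwise.

\subsection{Nodal divisors}

\begin{proof}[Proof of Theorem~\ref{D}(1)]
Since $\cV\neq0$, the discriminant is a hypersurface. Let $f$ be a general point of it, so that $D$ has one node. We compute the Euler characteristic of $\lambda(t)$ modulo $t^5$ in two ways.

For $a\geq1$, the coefficient of $t^a$ is $-\chi(\{\varphi\in U_a(y):\varphi(f)=1\})$. In formal coordinates $f=x_1x_2+x_3x_4+\cdots$, with a last term $x_n^2$ if $n$ is odd. The diagonal torus that preserves $f$ up to a scalar acts on this set, after compensating for the scalar. Its fixed points are linear combinations of $\partial_1\partial_2,\partial_3\partial_4,\dots$ and, for odd $n$, of $\partial_n^2$. A quadratic form of rank $c$ in the $\partial_i$ has length $c+2$, and schemes of length at most $4$ are smoothable. Hence
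\begin{equation}\label{actual}
\chi(\lambda)\equiv\begin{cases}1-t^3-\frac{n-1}2\,t^4&n\text{ odd},\\[2pt]1-\frac n2\,t^4&n\text{ even}.\end{cases}
\end{equation}

Suppose all factors of $\Q_{S_4}$ are standard. By Lemma~\ref{std}, and by Proposition~\ref{conv} with $k=5$, the transforms of all factors of $\cU_m$ for $m\leq4$ have support $V$. Their stalks at $f$ are then the invariants of the local monodromy. So \eqref{euler} at $f$ is obtained from \eqref{euler} at a nearby smooth divisor by taking dimensions of invariants.

If $n$ is odd, the monodromy is a reflection. With $s$ the sign character, the invariants of $(1-st^2)/(1-st)$ give $(1-t^3)/(1-t^2)$. This yields $\chi(\lambda)\equiv1-t^3$.

If $n$ is even, the monodromy is a non-trivial transvection of a symplectic plane $W$. The rest of the cohomology has Euler characteristic $\chi(D)+1$. The invariants of $(1-Wt+t^2)\sum_c\Sym^cW\,t^{2c}$ give $(1+t^2)/(1+t)$. This yields $\chi(\lambda)\equiv1-t^4$.

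Both values contradict \eqref{actual} when $n\geq3$.
\end{proof}

\subsection{Cuspidal curves}

\begin{proof}[Proof of Theorem~\ref{D}(2)]
Let $\Delta\supset\Gamma$ be the closures in $V$ of the loci of curves with one node and with one cusp. They are irreducible of codimensions one and two. Generically on each of them, let $\cV'$ be the $H^1$ of the normalization of $D$. Call a variation there \emph{elementary} if it is a direct summand of a finite sum of variations $\cV'^{\otimes a}\otimes\mathcal A$, with each $\mathcal A$ of some type $(p,p)$. We use the same word for integer combinations of their classes.

\smallskip\noindent\emph{Step 1: the class of $\sF[S_k]$ is elementary generically on $\Delta$ and on $\Gamma$.}
By \eqref{euler} it suffices to show that the coefficients of $\lambda(t)$ are combinations of variations of type $(p,p)$. A point of $U_a(y)$ is a scheme $\xi$ of length $a$ at $y$ together with a generator $\varphi$ of $\langle\xi\rangle$. Apply the identity $\sum_i(-1)^i\bq^{\binom i2}[{\rm Grass}(i,c)]=0$, valid for $c>0$, to the vector space $\langle\xi\rangle/(\fm_y\langle\xi\rangle+\C\varphi)$. Together with \eqref{vb} this gives
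\[\big[\sF[U_a(y)]\big]=\sum_i(-1)^i\bq^{\binom i2+a-i}\big[\{(\xi',\xi):\xi'\subseteq\xi\cap D,\ \fm_yI_{\xi'}\subseteq I_\xi\}\big],\]
where $\xi'$ and $\xi$ are supported at $y$ and have lengths $a-i$ and $a$.

The proper ideals of finite colength of a node are $(x_1^i,x_2^j)$ and $(x_1^i+cx_2^j)$. Those of the cusp $\C[[s^2,s^3]]$ are $(s^i,s^{i+1})$ and $(s^i+cs^{i+1})$. So $\xi'$ moves in a union of points and rational curves. After stratifying by the number of generators of $I_{\xi'}$, the choices of $\xi$ form Grassmann bundles. All the fibers thus have mixed Tate cohomology.

\smallskip\noindent\emph{Step 2: factors supported on $\Delta$.}
Near the general point of $\Gamma$, decompose the class of $\sF[S_k]$ by strict support as $\cJ_V+\cJ_\Delta+\cJ_\Gamma$. No other hypersurface occurs, by \eqref{euler}. The class $\cJ_V$ is the intermediate extension of the coefficient of $t^k$ in
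\begin{equation}\label{coef}
\frac{Z_D(\bq t)}{(1-t)\,Z_{\P^2}(t)\,Z_D(\bq^2t^2)}.
\end{equation}
Along $\Delta$, the limit of $H^1(D)$ has weight graded pieces $\cV'$ and two variations of rank one. So $\cJ_V|_\Delta$ is elementary, and by Step 1 so is the generic part of $\cJ_\Delta$.

Near a general point of $\Gamma$, the normalization of $\Delta$ is smooth and contains $\Gamma$ as a divisor. The variation $\cV'$ extends across this divisor, and our variations of type $(p,p)$ have finite local monodromy. Hence $\cJ_\Delta|_\Gamma$ is elementary. We conclude that $\cJ_\Gamma+\cJ_V|_\Gamma$ is elementary.

\smallskip\noindent\emph{Step 3: computation of $\cJ_V|_\Gamma$.}
Pull back to the space of jets of coordinates and trivializations in which $f=x_2^2-x_1^3$. Its fibers over $\Gamma$ are connected, so this does not change the multiplicities of constant variations. A transversal slice is $x_2^2=x_1^3+ax_1+b$. Blow up its origin with weights $(4,6)$, as a stack. The exceptional divisor is $\overline{\cM}_{1,1}$, and it meets the strict transform of $\Delta$ transversally at the boundary point.

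Over $\cM_{1,1}$ the stable limit is the normalized cuspidal curve with an elliptic tail. So $H^1(D)$ extends there, with value $\cV'\oplus\mathbf V$. By the decomposition theorem for the blow-up, the intermediate extension of a Schur functor of $H^1(D)$ has stalk cohomology given by $H^0$ and $H^1$ of $\overline{\cM}_{1,1}$, with coefficients in $j_*$ of the same functor of $\cV'\oplus\mathbf V$.

On the exceptional divisor, \eqref{coef} is an elementary series with constant term $1$ multiplied by
\[\big(1-[\mathbf V]\,\bq t+\bq^3t^2\big)\sum_{c\geq0}[\Sym^c\mathbf V]\,(\bq t)^{2c}.\]
In order $k=2r-1$ only $\Sym^c\mathbf V$ with $c\leq r$ occurs, and the coefficient of $\Sym^r\mathbf V$ is $-\bq^k$. Therefore
\begin{equation}\label{cusp}
\cJ_\Gamma=\pm\bq^k[\bS_{r+2}]+E+\sum_{c<r}E_c\,[\bS_{c+2}]
\end{equation}
generically on $\Gamma$, with $E$ and the $E_c$ elementary.

\smallskip\noindent\emph{Step 4: no cancellation.}
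Keeping the cusp and its tangent fixed, degenerate a general cuspidal curve to the union of a cuspidal cubic and $d-3$ general lines. The limit of $\cV'$ is mixed Tate. So a constant summand of the last two terms of \eqref{cusp} has only Hodge types $(p,p')$ with $|p-p'|\leq r$. It cannot cancel a simple factor of the first term. Hence the factors of $\sF[S_k]$ include those of a Tate twist of $\bS_{r+2}\otimes\IC^H_\Gamma$, with their multiplicities.

It remains to identify the inverse transform of $\IC_\Gamma$. On the space of binary quadratic forms, the Fourier transform exchanges $\IC(\varepsilon)$ with the constant sheaf on the cone of degenerate forms. This is the Springer correspondence for $\mathfrak{sl}_2$ \cite{Bry}. Apply it to the quadratic part in the fibers of the bundle with fibers $(L/\fm_y^3L)^\vee$. This bundle maps properly onto the cone over $\Theta$, and injectively away from the zero section. It follows that the transform of $\IC^H(\varepsilon)$ on that cone is generically the constant sheaf of rank one on $\Gamma$. So it is a shift of a Tate twist of $\IC^H_\Gamma$.

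Since $\sF$ is an equivalence on perverse sheaves and commutes with tensoring by Hodge structures, the two multiplicity spaces agree up to a twist. We conclude by \eqref{dual}.
\end{proof}

\section{Open Questions}

For a regular surface and $k\geq3$, Theorem~\ref{C} gives $1\leq\lcdef(\sigma_k)\leq k-1$, and the value is $1$ for $k=3$.

\begin{problem}
Is $\lcdef(\sigma_k)=1$ for every regular surface and every $k\geq3$?
\end{problem}

\begin{problem}
For surfaces, what is the least $k$ for which a composition factor of $\cH^\bullet_{\sigma_k}$ is not standard? For $\P^2$ embedded in large degree, it lies between $4$ and $19$.
\end{problem}

\end{document}
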